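\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\vep}{\varepsilon}
\newcommand{\pl}{\preccurlyeq}
\newcommand{\pg}{\succcurlyeq}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ray}{\operatorname{Ray}}
\newcommand{\Airy}{\operatorname{Airy}}

\begin{document}
\title[Shear flows over passive compliant walls]{No isotropic passive compliant wall stabilizes a boundary layer at high Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a compliant coating can keep a shear flow linearly stable at large Reynolds number $R$. The wall moves in the normal direction under the fluid pressure. Its response is only assumed to be linear, homogeneous, isotropic and passive, and it may be tuned to $R$. We prove that the answer is negative. Above a threshold independent of the wall, every attached boundary layer has a three-dimensional mode with growth rate at least $R^{-5/9-o(1)}$, and plane Poiseuille flow has one with growth rate at least $R^{-3/7-o(1)}$. The second exponent is that of the Tollmien-Schlichting wave between rigid walls. The proof combines an expansion of the fluid response with a dichotomy for positive real functions.
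\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a passive coating can keep a boundary layer laminar is an old question in hydrodynamic stability. It was raised by the experiments of Kramer \cite{K} on coatings modelled on dolphin skin, and it was formulated as an eigenvalue problem by Benjamin \cite{B} and Landahl \cite{L}. They found that a flexible wall can suppress the Tollmien-Schlichting wave, but that it brings instabilities of its own. It has remained open whether a sufficiently elaborate wall can avoid all of them, however large the Reynolds number. This paper answers the question for isotropic walls that move in the normal direction.

Consider the Navier-Stokes equations in three dimensions, linearized around a shear flow $(U(y),0,0)$ which is maintained by a streamwise body force:
\begin{equation}\label{LNS}
\pa_t\vec u+U\pa_x\vec u+u_2U'\vec e_1+\nabla p-R^{-1}\Delta\vec u=0,\qquad \operatorname{div}\vec u=0,\qquad (x,z)\in\mathbb R^2.
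\end{equation}
We treat two flows.
\begin{itemize}
\item[(B)] A boundary layer in $y>0$. Here $U\in C^4$, $U(0)=0$, $U'(0)>0$, $U(y)>0$ for $y>0$, and $|\pa_y^j(U-1)|\le Ce^{-3ay}$ for $0\le j\le4$ and some $a>0$. This includes the Blasius profile. Concavity is not assumed.
\item[(P)] Plane Poiseuille flow $U=\frac54y(2-y)$ in $0<y<2$. The factor $\frac54$ is only a convenient normalization.
\end{itemize}
Let $\lambda=U'(0)$, and let $\eta(t,x,z)$ be the normal displacement of the wall. We look for modes proportional to $e^{st+i(\alpha x+\beta z)}$ and set $k=(\alpha^2+\beta^2)^{1/2}$. The linearized no-slip condition and the wall law are
\begin{equation}\label{BC}
\vec u|_{y=0}=(-\lambda\eta,\ s\eta,\ 0),\qquad K(s,k)\eta=-p|_{y=0}.
\end{equation}
The viscous normal stress on the moving wall vanishes to first order, so the pressure is the whole normal load. In case (P) the upper wall obeys the same law. Isotropy means that the dynamic stiffness $K$ depends on $(\alpha,\beta)$ only through $k$. The wall is called \emph{passive} if it cannot generate energy, that is, if its impedance $K/s$ is a positive real function for each $k>0$:
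\begin{equation}\label{pass}
K(\cdot,k)\text{ is holomorphic in }\{\re s>0\},\text{ real on }(0,\infty),\text{ and }\re\big(K(s,k)/s\big)\ge0 .
\end{equation}
We also count the rigid wall $\eta=0$ as passive, and write $1/K=0$ for it. The standard example is the damped plate on springs, $K=m_0s^2+d_0s+B_0k^4+T_0k^2+K_0$ with nonnegative coefficients. Condition \eqref{pass} also allows viscoelastic memory, any number of internal resonators, and an arbitrary dependence on $k$ and $R$.

The physical literature describes two obstacles to stabilization; see the review \cite{G}.
\begin{itemize}
\item[(a)] The Tollmien-Schlichting wave persists over a stiff wall, and wall damping amplifies it \cite{B,L,CG1}.
\item[(b)] A soft wall suffers from flutter or divergence \cite{L,CG2}.
\end{itemize}
Computations for particular families of walls show that there is room between the two at moderate $R$, see \cite{CG1,CG2}, and see \cite{DC} for the channel. It has been suggested that panels tuned to the local conditions could suppress the waves up to arbitrarily high Reynolds numbers \cite{CLD}. On the other hand, an oblique wave sees an effectively stiffer wall, and such waves were found to dominate for optimized coatings \cite{JMC,Y}; see also \cite{RS}. More recently, phononic subsurfaces have greatly enlarged the class of responses that can be designed \cite{HBBK,YHR}. General inviscid bounds on the wave speed are given in \cite{DTK}, and the perturbation of eigenvalues by a small wall admittance is studied in \cite{YWL}. None of these works excludes a successful design.

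The rigorous theory of the viscous instability concerns rigid walls. Grenier, Guo and Nguyen constructed Tollmien-Schlichting waves in a channel \cite{GGN1} and in a boundary layer \cite{GGN2}. Near the lower branch of the neutral curve their growth rates are of order $R^{-3/7}$ and $R^{-1/2}$ respectively. The neutral curves were studied in \cite{CWZ,LWZ}, and the Hartmann layer in \cite{LYZ}. To our knowledge there is no instability theorem that is uniform over a class of walls containing both (a) and (b).

We first reduce the problem to one scalar equation. Put
$$\alpha=k\delta\quad(0<\delta\le1),\qquad s=-i\alpha c,\qquad \vep=(\alpha R)^{-1},\qquad\Delta_k=\pa_y^2-k^2 .$$
Let $u_\parallel$ and $u_\perp$ be the components of $\vec u$ along $(\alpha,0,\beta)/k$ and $(\beta,0,-\alpha)/k$. With $u_\parallel=\delta\psi'$, $u_2=-i\alpha\psi$ and $p=\delta^2q$, the system \eqref{LNS} becomes
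\begin{equation}\label{prim}
\left\{\begin{aligned}
&(U-c)\psi'-U'\psi+q+i\vep\Delta_k\psi'=0,\\
&q'+k^2\big((U-c)\psi+i\vep\Delta_k\psi\big)=0,\\
&(U-c)u_\perp+i\vep\Delta_ku_\perp=\beta k^{-1}U'\psi,
\end{aligned}\right.
\end{equation}
with $\psi(0)=c\eta$, $\psi'(0)=-\lambda\eta$ and $u_\perp(0)=-\beta k^{-1}\lambda\eta$. In case (P) we take $\psi$ even and $q,u_\perp$ odd about $y=1$, so that the conditions at the upper wall follow from those at $y=0$. We therefore work on $(0,\ell)$, and we introduce two parameters $\ka$ and $m$:
\begin{equation}\label{par}
\begin{aligned}
&\text{(B):}&&\ell=\infty,&&\ka=k,&&m=k\textstyle\int_0^\infty(1-U)^2\dd y;\\
&\text{(P):}&&\ell=1,&&\ka=\tfrac56k^2,&&m=\tfrac15,\qquad a=0.
\end{aligned}
\end{equation}
For $\im c>0$ the third equation in \eqref{prim} is solvable by the Lax-Milgram lemma, and it does not affect the others. Define $q$ by integrating the second equation from $y=\ell$. The derivative of the first equation is then the Orr-Sommerfeld equation
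$$(U-c)\Delta_k\psi-U''\psi+i\vep\Delta_k^2\psi=0.$$
Writing $\psi=-(U-c)\zeta$ and $\Delta_k\psi=-W-U''\zeta$, we obtain the equivalent system
\begin{equation}\label{OS}
\left\{\begin{aligned}
&\Ray\zeta:=\big((U-c)^2\zeta'\big)'-k^2(U-c)^2\zeta=(U-c)W,\\
&\Airy W:=(U-c)W+i\vep\Delta_kW=-i\vep\Delta_k(U''\zeta).
\end{aligned}\right.
\end{equation}
By a solution of \eqref{OS} we always mean $\zeta,W\in H^2(0,\ell)$, with $\zeta'(1)=W'(1)=0$ in case (P). Then $\psi\in H^4$, and the first equation in \eqref{prim} holds because its left side vanishes at $y=\ell$. The conditions on $\psi$ at the wall become $\zeta(0)=\eta$ and $\zeta'(0)=0$. Moreover $q(0)=-\ka\Pi$, where
\begin{equation}\label{Pi}
\Pi=\Pi[\zeta,W]:=\frac{k^2}{\ka}\int_0^\ell\Big((U-c)^2\zeta+i\vep(W+U''\zeta)\Big)\dd y .
\end{equation}
Set $\sigma=s/k$, $w=i\sigma=\delta c$ and $N(\sigma)=K(k\sigma,k)/\ka$. A nonzero solution of \eqref{OS} with $\zeta'(0)=0$ and $\im c>0$ therefore gives a growing mode of \eqref{LNS}, \eqref{BC} as soon as
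\begin{equation}\label{disp}
N(\sigma)\,\eta=\delta^2\,\Pi .
\end{equation}
Its growth rate is $\re s=k\im w$.

Our main results are as follows.

\begin{theorem}\label{thmB}
Let $U$ be as in {\rm(B)} and let $\iota>0$. There is $R_0=R_0(U,\iota)$ such that, for every $R\ge R_0$ and every passive wall $K$, the problem \eqref{LNS}, \eqref{BC} has a nonzero mode with $(\alpha,\beta)\in\mathbb R^2$, $\vec u\in H^2(\mathbb R_+)$ and
$$\re s\ge R^{-\frac59-\iota},\qquad R^{-\frac29}\le k\le R^{-\frac29+\iota}.$$
For walls satisfying $K(s,k)\ge c_0k$ for all $s>0$ and $0<k\le1$, there is also a mode with $\re s\ge R^{-\frac12-\iota}$, once $R\ge R_0(U,\iota,c_0)$.
\end{theorem}

\begin{theorem}\label{thmP}
Let $U$ be as in {\rm(P)} and let $\iota>0$. There is $R_0=R_0(\iota)$ such that, for every $R\ge R_0$ and every passive wall $K$, the problem \eqref{LNS}, \eqref{BC} has a nonzero mode with $(\alpha,\beta)\in\mathbb R^2$ and
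$$\re s\ge R^{-\frac37-\iota},\qquad R^{-\frac17}\le k\le R^{-\frac17+\iota}.$$
\end{theorem}

\begin{remark}
Since $R_0$ does not depend on $K$, the critical Reynolds number is bounded uniformly over all passive isotropic walls. The exponents $\frac37$ and $\frac12$ are those found for rigid walls in \cite{GGN1,GGN2}. We do not claim that $\frac59$ is optimal.
\end{remark}

\begin{remark}
The growth rate in Theorem \ref{thmB} is much larger than the rate $R^{-1}$ at which an unforced profile diffuses. For a Prandtl layer with viscosity $\nu=R^{-2}$, the mode has wave number $\nu^{-7/18+o(1)}$ and growth rate at least $\nu^{-2/9+o(1)}$ in the original variables. Thus the high frequency instability of Prandtl layers survives every coating in our class.
\end{remark}

\begin{remark}
The theorems concern temporal modes over homogeneous walls. They do not cover finite panels or anisotropic walls, and they do not conflict with a finite delay of transition. Some restriction on tangential motion is necessary. If the wall were normally rigid and offered no resistance to tangential disturbances, then $\psi=\psi''=0$ on it. For Poiseuille flow the enstrophy identity would then exclude growing modes at every $R$.
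\end{remark}

{\bf Strategy and novelty:}
\begin{itemize}
\item We compute $\eta$ and $\Pi$ without reference to the wall, by combining a slow mode and a fast mode. The Rayleigh-Airy iteration is due to \cite{GGN1,GGN2}. From \cite{LYZ} we take the expansion of the fast mode around an exponential, and the device of solving for the remainder under a relaxed wall condition before restoring the true condition through a scalar equation. Our first approximation of the slow mode is close to the one in \cite{CWZ}. In the unknowns $(\zeta,W)$ the iteration closes by elementary estimates.
\item We fix $k$, so that the wall is a single function $N(\sigma)$, and use the direction $\delta$ as a free real parameter. The frequency $w$ moves on a circular arc. Equation \eqref{disp} is then solved by a winding number argument in $(\arg w,\delta)$. Its boundary signs come from passivity, so no information on the resonances of $N$ is needed.
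\item If $N$ is not too small at one low frequency, the phase shift of the viscous sublayer provides the required sign, and we obtain a very oblique Tollmien-Schlichting wave.
\item Otherwise we add the inertia $m\sigma^2$ of the shear flow to $N$. The sum is small at low frequency and not small at high frequency, so it grows by a definite factor across some band. By analyticity, such growth forces a phase lag inside the band, and the lag produces a growing mode. This dichotomy is the main new point. It shows that there is no room between the obstacles (a) and (b).
\end{itemize}

Section 2 contains the estimates on the wall. The approximate modes are built in Section 3 and corrected in Section 4. In Section 5 we solve \eqref{disp} and prove the theorems. The Appendix records two standard facts.

{\bf Convention:} Fractional powers and arguments are principal values.

{\bf Notations:} We fix a small $\gamma>0$ and set $\tau=\ka^\gamma$. We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with $C$ depending only on $U$ and $\gamma$, and $A\sim B$ if both $A\lesssim B$ and $B\lesssim A$. We write $A\pl B$ or $A=\Ot(B)$ if $A\lesssim\tau^{-M}B$ with an \emph{absolute} constant $M$. In particular $|\log\ka|\pl1$. Throughout, $\gamma$ is below an absolute constant, and $\ka$ is small depending on $U$ and $\gamma$. Hence a quantity $\Ot(\ka^{1/4})$ is smaller than each of the finitely many explicit powers of $\tau$ that occur. Note that $m\sim k^2/\ka$ and $\ka\lesssim m\le1$. Finally,
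$$\|f\|_X=\|e^{ay}f\|_{L^2(0,\ell)},\qquad\|f\|_Y=\|e^{ay}f\|_{L^\infty(0,\ell)},\qquad\Phi[\zeta]=(U-c)^2\zeta'.$$

\section{Estimation on the wall stiffness}

In this section $N$ is holomorphic in $\{\re\sigma>0\}$, real on $(0,\infty)$, and satisfies $\re(N(\sigma)/\sigma)\ge0$.

\begin{proposition}\label{propN}
Assume $N\not\equiv0$. For $\rho>0$, the function $N(\rho)$ is positive and nondecreasing, and $N(\rho)/\rho^2$ is nonincreasing. For $\sigma=\rho e^{-i\vartheta}$ with $0\le\vartheta<\frac\pi2$,
\begin{equation}\label{sector}
-2\vartheta\le\arg N(\sigma)\le0,\qquad N(\rho)\cos\vartheta\le|N(\sigma)|\le\frac{N(\rho)}{\cos\vartheta}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{rep}, $N$ is a nonnegative combination of $\sigma^2$ and the functions $f_t(\sigma)=\sigma^2/(\sigma^2+t^2)$. Each of them has the stated monotonicity and takes its value in the convex cone $-2\vartheta\le\arg\le0$. Next,
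$$(\rho^2+t^2)\cos\vartheta\le|\sigma^2+t^2|\le\rho^2+t^2,\qquad
\re\big(e^{i\vartheta}f_t(\sigma)\big)=\frac{\rho^2(\rho^2+t^2)\cos\vartheta}{|\sigma^2+t^2|^2}.$$
Hence $|f_t(\sigma)|\le f_t(\rho)/\cos\vartheta$ and $\re(e^{i\vartheta}f_t(\sigma))\ge f_t(\rho)\cos\vartheta$. The same bounds hold for $\sigma^2$, and \eqref{sector} follows by integration.
\end{proof}

Proposition \ref{propN} applies to $N+m\sigma^2$, even if $N\equiv0$. Define
$$n(\sigma)=\big(N(\sigma)+m\sigma^2\big)^{1/2}.$$
This function is holomorphic, $\re n>0$, and $n(\bar\sigma)=\overline{n(\sigma)}$. On the real axis $n(\rho)$ is nondecreasing, while $n(\rho)/\rho$ is nonincreasing and at least $m^{1/2}$. For $w=i\sigma=\rho e^{i\varphi}$ with $0<\varphi<\pi$,
\begin{equation}\label{nsec}
(\sin\varphi)^{\frac12}n(\rho)\le|n(\sigma)|\le(\sin\varphi)^{-\frac12}n(\rho),\qquad
\varphi-\tfrac\pi2\le\arg n(\sigma)\le0\ \text{ if }\varphi\le\tfrac\pi2 .
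\end{equation}
The next proposition turns growth of $n$ into a phase lag, uniformly up to the imaginary axis.

\begin{proposition}\label{proplag}
Let $0<\rho_0<\rho_1$ satisfy $n(\rho_1)\ge10\,n(\rho_0)$, and let $0<\varphi_0\le\frac\pi4$. There is $\rho\in[\rho_0,\rho_1]$ such that
$$-\im n\big(-i\rho e^{i\varphi_0}\big)\ge\frac{n(\rho_1)}{10\log(\rho_1/\rho_0)} .$$
\end{proposition}
\begin{proof}
Put $\vartheta_0=\frac\pi2-\varphi_0$. Apply Cauchy's theorem to $n(\sigma)\dd\sigma/\sigma$ on the region $\rho_0\le|\sigma|\le\rho_1$, $-\vartheta_0\le\arg\sigma\le0$. Since $n$ is real on the real axis,
$$-\int_{\rho_0}^{\rho_1}\im n(\rho e^{-i\vartheta_0})\frac{\dd\rho}\rho
=\int_0^{\vartheta_0}\re\big(n(\rho_1e^{-i\vartheta})-n(\rho_0e^{-i\vartheta})\big)\dd\vartheta .$$
By \eqref{nsec}, the right side is at least
$$n(\rho_1)\int_0^{\pi/4}(\cos\vartheta)^{\frac32}\dd\vartheta-n(\rho_0)\int_0^{\pi/2}(\cos\vartheta)^{-\frac12}\dd\vartheta\ge0.46\,n(\rho_1)-\pi n(\rho_0)\ge\tfrac1{10}n(\rho_1).$$
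The mean value theorem gives the result.
\end{proof}

\section{Approximation of the slow and fast modes}

For $b:=\im c>0$ and $\vep>0$, set
\begin{equation}\label{V}
\varpi=\Big(\frac{-ic}{\vep}\Big)^{\frac12},\qquad V=\frac{\lambda}{c\varpi}=\lambda e^{\frac{i\pi}4}\vep^{\frac12}c^{-\frac32}.
\end{equation}
Then $\re\varpi\ge|\varpi|/\sqrt2$. We call $(c,\vep)$ \emph{admissible} if
\begin{equation}\label{adm}
\tau\ka\le|c|\le3,\qquad\vep\le\tau^{-8}\ka^3,\qquad|V|\le\tau^{\frac12},
\end{equation}
and one of the following conditions holds:
\begin{itemize}
\item[(I)] $b\ge\tau^{12}|c|$;
\item[(II)] the flow is (B), $|c|\ge\tau$, $b\ge\tau^2k^{1/2}$ and $|1-c|\le\tau^{-2}k^{-1/4}b$.
\end{itemize}
In Sections 3 and 4, $(c,\vep)$ is admissible.

Let $d(y)=|c|+\min\{y,1\}$. Under (I) we have $|t-c|\gtrsim\tau^{12}(t+|c|)$ for all $t\ge0$. Since $U\sim\min\{y,1\}$, this gives $d\pl|U-c|\lesssim d$. Under (II) we only use $|U-c|\ge b\pg k^{1/2}$. In both cases the quantities
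$$J_p=\sup_y\int_y^\ell|U(y')-c|^{-p}e^{-a(y'-y)}\dd y'$$
and the parameters satisfy
\begin{equation}\label{basic}
J_2\pl\ka^{-1},\qquad J_6\pl\ka^{-5},\qquad b\pg\ka,\qquad|c|^{\frac14}b^{-2}\pl\ka^{-\frac74},\qquad|1-c|^2\pg m .
\end{equation}

\subsection{Slow mode}
Set $W^s_{\rm app}=0$ and
\begin{equation}\label{slow}
\begin{aligned}
&\text{(B):}&&\zeta^s_{\rm app}=k(1-c)^2\int_y^\infty\frac{e^{-ky'}}{(U-c)^2}\dd y'=:e^{-ky}+Z,\\
&\text{(P):}&&\zeta^s_{\rm app}=1+k^2\int_y^1\frac1{(U(y')-c)^2}\int_{y'}^1(U(y'')-c)^2\dd y''\dd y'=:1+Z .
\end{aligned}
\end{equation}
The flux $\Phi^s=\Phi[\zeta^s_{\rm app}]$ equals $-k(1-c)^2e^{-ky}$ in case (B) and $-k^2\int_y^1(U-c)^2$ in case (P). In case (P), direct integration gives
\begin{equation}\label{mom}
\frac65\int_0^1(U-c)^2\dd y=(1-c)^2+\frac{c^2}5 .
\end{equation}
Hence in both cases
\begin{equation}\label{Phis}
|\Phi^s|+|(\Phi^s)'|\lesssim\ka,\qquad\Phi^s=-\ka\big(1+O(|c|+y)\big)\ \text{ on }[0,1].
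\end{equation}
In case (B) we put $h=(U-c)^2-(1-c)^2=O(e^{-3ay})$, so that $Z'=khe^{-ky}(U-c)^{-2}$.

\begin{lemma}\label{lemslow}
We have $|Z|\pl e^{-3ay}$, and
\begin{align}
\zeta^s_{\rm app}(0)&=1-\frac\ka{\lambda c}+\Ot(\ka^{\frac12}),\label{zs0}\\
\Pi[\zeta^s_{\rm app},0]&=(1-c)^2\big(1+\Ot(\ka^{\frac12})\big)+mc^2.\label{Pis}
\end{align}
\end{lemma}
\begin{proof}
Under (I), the definition gives $|Z|\pl\ka e^{-3ay}/d(y)$. Thus $|Z|\pl e^{-3ay}$, $\int|U-c|^2|Z|\pl\ka$, and $\zeta^s_{\rm app}(1)=1+\Ot(\ka)$. On $[0,1]$ we have $|U-\lambda y|\lesssim y^2$, so \eqref{Phis} yields
$$-(\zeta^s_{\rm app})'=\frac\ka{(\lambda y-c)^2}+\Ot\Big(\frac\ka{d(y)}\Big).$$
Now $\int_0^1(\lambda y-c)^{-2}\dd y=-(\lambda c)^{-1}+\Ot(1)$ and $\int_0^1d^{-1}\dd y\pl1$. This proves \eqref{zs0}.

Under (II),
$$|Z'|\lesssim k\min\big\{1+|1-c|^2b^{-2},\ e^{-3ay}b^{-2}\big\}\pl\min\{k^{\frac12},e^{-3ay}\}.$$
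Therefore $|Z|\pl e^{-3ay}$ and $\|Z\|_{L^\infty}+\|Z\|_{L^1}\pl k^{1/2}$. Since $\ka/|c|\pl k$, we again obtain \eqref{zs0}.

In both cases $Z$ and the term $i\vep U''\zeta^s_{\rm app}$ contribute $\Ot(m\ka^{1/2})$ to \eqref{Pi}. In case (P), the rest is \eqref{mom}. In case (B), we use $h=(U-1)^2+2(1-c)(U-1)$ to write the rest as
$$k\int_0^\infty(U-c)^2e^{-ky}\dd y=(1-c)^2+mc^2+O\big(k|1-c|+k^2\big).$$
By the last bound in \eqref{basic}, all these errors are $\Ot(\ka^{1/2}|1-c|^2)$.
\end{proof}

\subsection{Fast mode}
In case (P), extend $U$ from $[0,1]$ by a constant, for the purposes of this subsection only. Following \cite[Section 5]{LYZ}, we expand around an exponential:
$$W_0=-\frac\varpi ce^{-\varpi y},\qquad W_j(y)=\frac\varpi{2c}\int_0^\infty e^{-\varpi|y-y'|}(U-i\vep k^2)W_{j-1}\dd y'\quad(j\ge1).$$
Then $(i\vep\pa_y^2-c)W_0=0$ and $(i\vep\pa_y^2-c)W_j=-(U-i\vep k^2)W_{j-1}$. By \eqref{V} and \eqref{adm},
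\begin{equation}\label{varpi}
|\varpi|^{-1}=\lambda^{-1}|c||V|\lesssim\tau^{\frac12},\qquad|U-i\vep k^2|\lesssim|c||V|(1+|\varpi|y).
\end{equation}
Induction on $j$ therefore gives
\begin{equation}\label{Wj}
|W_j|+|\varpi|^{-1}|W_j'|\le C_j\frac{|\varpi|}{|c|}|V|^j(1+|\varpi|y)^je^{-|\varpi|y/2}.
\end{equation}
Fix an integer $j_0\ge1+2/\gamma$, and a smooth cutoff $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Define
$$W^f_{\rm app}=\chi\sum_{j=0}^{j_0}W_j,\qquad G=\int_y^\ell(U-c)W^f_{\rm app}\dd y',\qquad\zeta^f_{\rm app}=\int_y^\ell\frac{G}{(U-c)^2}\dd y'.$$
These functions vanish for $y\ge\frac34$, and $\Phi[\zeta^f_{\rm app}]=-G$.

\begin{lemma}\label{lemfast}
We have $\|G\|_{L^\infty}\lesssim1$, $\|G'\|_{L^2}\lesssim|\varpi|^{1/2}$, and
\begin{gather}
G(0)=1+O(|V|),\qquad\zeta^f_{\rm app}(0)=\frac V{\lambda c}\big(1+O(|V|)\big)+\Ot(\ka),\label{zf0}\\
\ka\|\zeta^f_{\rm app}\|_{L^\infty}+\|(U-c)^2\zeta^f_{\rm app}\|_{L^\infty}\pl1,\qquad\Pi[\zeta^f_{\rm app},W^f_{\rm app}]\pl m .\label{zfb}
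\end{gather}
\end{lemma}
\begin{proof}
By \eqref{varpi}, \eqref{Wj} and $e^{-|\varpi|/8}\lesssim|V|$,
$$\big|(U-c)W^f_{\rm app}-\varpi e^{-\varpi y}\big|\lesssim|V||\varpi|e^{-|\varpi|y/4},\qquad|G-e^{-\varpi y}|\lesssim|V|e^{-|\varpi|y/4}.$$
This gives the statements on $G$. Choose $y_1\sim|c|$ so that $y_1\le\frac12$ and $|U|\le|c|/2$ on $[0,y_1]$. On this interval $(U-c)^{-2}=c^{-2}(1+O(y/|c|))$. Since $|\varpi|y_1\sim|V|^{-1}\ge\tau^{-1/2}$, we have $|G|\lesssim\ka^2$ for $y\ge y_1$. By \eqref{basic}, the region $y\ge y_1$ thus contributes $\Ot(\ka)$ to $\zeta^f_{\rm app}$. Consequently
$$\zeta^f_{\rm app}(0)=\frac{1+O(|V|)}{c^2\varpi}+\Ot(\ka),\qquad|\zeta^f_{\rm app}|\pl\frac{e^{-|\varpi|y/4}}{|c|^2|\varpi|}+\ka .$$
The first formula is \eqref{zf0}. The second one gives \eqref{zfb}, because $|U-c|\lesssim|c|(1+|\varpi|y)$ and $\vep\|W^f_{\rm app}\|_{L^1}\lesssim\vep/|c|\lesssim1$.
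\end{proof}

\subsection{Error estimates}
For $*\in\{s,f\}$, the errors in \eqref{OS} are
$$E^*_1=(U-c)W^*_{\rm app}-\Ray\zeta^*_{\rm app},\qquad E^*_2=-\Airy W^*_{\rm app}-i\vep\Delta_k(U''\zeta^*_{\rm app}).$$

\begin{proposition}\label{properr}
It holds that
$$\|E^s_1\|_X+\|E^s_2\|_X\pl\ka^{\frac32},\qquad\|E^f_1\|_X+\|E^f_2\|_X\pl\ka^{\frac12}.$$
\end{proposition}

The viscous term is handled by the following lemma.

\begin{lemma}\label{lemvisc}
With $\Phi=\Phi[\zeta]$,
$$\|\Delta_k(U''\zeta)\|_X\pl\|\zeta\|_{L^\infty}+\ka^{-\frac52}\|\Phi\|_{L^\infty}+b^{-2}\|e^{-ay}\Phi'\|_{L^2}.$$
\end{lemma}
\begin{proof}
We have $\zeta'=(U-c)^{-2}\Phi$ and $\zeta''=(U-c)^{-2}\Phi'-2U'(U-c)^{-3}\Phi$. The claim follows from the decay of $U'',U''',U''''$ and the bound on $J_6$ in \eqref{basic}.
\end{proof}

{\bf Proof of Proposition \ref{properr}:}
In case (B), $E^s_1=k^2(he^{-ky}+(U-c)^2Z)$. In case (P), $E^s_1=k^2(U-c)^2Z$ with $|Z|\pl\ka/d$. Hence $\|E^s_1\|_X\pl\ka^2$ in both cases. Lemma \ref{lemvisc}, \eqref{Phis} and $\vep\pl\ka^3$ give $\|E^s_2\|_X\pl\ka^{3/2}$.

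For the fast mode, $E^f_1=k^2(U-c)^2\zeta^f_{\rm app}$, so $\|E^f_1\|_X\pl\ka$ by \eqref{zfb}. Next,
$$\Airy W^f_{\rm app}=\chi(U-i\vep k^2)W_{j_0}+i\vep[\pa_y^2,\chi]\sum_{j\le j_0}W_j .$$
By \eqref{varpi}, \eqref{Wj} and the choice of $j_0$, its norm in $X$ is at most a constant times
$$|\varpi|^{\frac12}|V|^{j_0+1}+e^{-|\varpi|/6}\lesssim|c|^{-\frac12}|V|^{j_0+\frac12}+\ka\lesssim\ka^{\frac12}.$$
Finally $\vep|\varpi|^{1/2}=\vep^{3/4}|c|^{1/4}$. So Lemmas \ref{lemfast} and \ref{lemvisc}, together with \eqref{basic}, give
$$\vep\|\Delta_k(U''\zeta^f_{\rm app})\|_X\pl\vep\ka^{-\frac52}+\vep^{\frac34}|c|^{\frac14}b^{-2}\pl\ka^{\frac12}.$$
This completes the proof.\qed

\section{Construction of the fluid response}

The purpose of this section is to prove the following expansion, which does not involve the wall.

\begin{proposition}\label{propresp}
For each admissible $(c,\vep)$, the system \eqref{OS} has a solution with $\zeta'(0)=0$ such that $\eta=\zeta(0)$ and $\Pi=\Pi[\zeta,W]$ depend continuously on $(c,\vep)$ and satisfy
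\begin{align}
\eta&=1-\frac\ka{\lambda c}\Big(1+V+O(|V|^2)\Big)+\Ot(\ka^{\frac12}),\label{eta}\\
\Pi&=(1-c)^2\big(1+\Ot(\ka^{\frac12})\big)+mc^2.\label{Pia}
\end{align}
\end{proposition}

We correct the approximate modes under the single wall condition $W(0)=0$. The condition $\zeta'(0)=0$ is imposed afterwards by a linear combination.

\subsection{Solvability of $\Airy$}
\begin{lemma}\label{lemA}
For $f\in X$, the equation $\Airy W=f$ has a solution with $e^{ay}W\in H^2$ and $W(0)=0$, and with $W'(1)=0$ in case {\rm(P)}. It depends linearly on $f$, and $\|(U-c)W\|_X\pl\|f\|_X$.
\end{lemma}
\begin{proof}
First consider $A_0u:=(U-c)u+i\vep u''=f$ in $L^2$, with the same boundary conditions. The form of $iA_0$ has real part $b\|u\|_{L^2}^2+\vep\|u'\|_{L^2}^2$. Thus $A_0$ is invertible, and
$$\|u\|_{L^2}\le b^{-1}\|f\|_{L^2},\qquad\|u'\|_{L^2}\le(\vep b)^{-\frac12}\|f\|_{L^2}.$$
Multiplying the equation by $(U-\re c)\bar u$ and taking the real part gives
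$$\|(U-\re c)u\|_{L^2}^2\le\|f\|_{L^2}\|(U-\re c)u\|_{L^2}+\vep\|U'\|_{L^\infty}\|u'\|_{L^2}\|u\|_{L^2}.$$
Since $\vep^{1/2}b^{-3/2}\pl1$, we obtain $\|(U-c)u\|_{L^2}\pl\|f\|_{L^2}$. Now
$$e^{ay}\Airy e^{-ay}=A_0+i\vep(-2a\pa_y+a^2-k^2).$$
Composed with $A_0^{-1}$, the last term has norm $\lesssim(\vep/b)^{1/2}+\vep/b\pl\ka$ on $L^2$. A Neumann series completes the proof.
\end{proof}

\subsection{Solvability of $\Ray$}
\begin{lemma}\label{lemR}
For $g\in X$, the equation $\Ray\zeta=g$ has a solution $\zeta\in H^2$, with $\zeta'(1)=0$ in case {\rm(P)}. It depends linearly on $g$, and
$$\|\Phi[\zeta]\|_Y+\ka\|\zeta\|_Y+\ka^{\frac52}\|\Delta_k(U''\zeta)\|_X\pl\|g\|_X .$$
\end{lemma}
\begin{proof}
We solve
$$\zeta=-\int_y^\ell\frac{\Phi}{(U-c)^2}\dd y',\qquad\Phi=-\int_y^\ell\big(g+k^2(U-c)^2\zeta\big)\dd y'$$
for $\Phi\in Y$. The first formula gives $\|\zeta\|_Y\le J_2\|\Phi\|_Y\pl\ka^{-1}\|\Phi\|_Y$. Moreover
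$$k^2\|(U-c)^2\zeta\|_Y\pl\ka\|\Phi\|_Y .$$
In case (B) this follows from the previous bound. In case (P), condition (I) holds, so $|\zeta|\pl\|\Phi\|_Y/d$, and we use $|U-c|\lesssim d$. Thus the equation for $\Phi$ is a contraction, and $\|\Phi\|_Y+\|e^{-ay}\Phi'\|_{L^2}\lesssim\|g\|_X$. The remaining bound follows from Lemma \ref{lemvisc}.
\end{proof}

\subsection{Convergence of the iteration}
Denote the solution operators of the two lemmas by $\Airy^{-1}$ and $\Ray^{-1}$. For $*\in\{s,f\}$ we define the remainder $(\zeta_r^*,W_r^*)$ by
$$\zeta^*_r=\Ray^{-1}\big(E^*_1+(U-c)W^*_r\big),\qquad W^*_r=\Airy^{-1}\big(E^*_2-i\vep\Delta_k(U''\zeta^*_r)\big).$$
This is a linear fixed point equation for $(U-c)W^*_r\in X$. By Lemmas \ref{lemA} and \ref{lemR}, its linear part has norm $\pl\vep\ka^{-5/2}\pl\ka^{1/2}$. The iteration therefore converges. Using also $\|W^*_r\|_X\le b^{-1}\|(U-c)W^*_r\|_X$ in \eqref{Pi}, we obtain
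\begin{equation}\label{rem}
|\Phi[\zeta^*_r](0)|+\ka|\zeta^*_r(0)|+\frac\ka m\big|\Pi[\zeta^*_r,W^*_r]\big|\pl\|E^*_1\|_X+\|E^*_2\|_X .
\end{equation}
The sums $(\zeta^*,W^*)=(\zeta^*_{\rm app}+\zeta^*_r,W^*_{\rm app}+W^*_r)$ solve \eqref{OS} exactly. For fixed $k$, all sources and operators above are norm continuous in $(c,\vep)$, and the series converge uniformly. So the boundary values and the integrals $\Pi$ of these solutions are continuous in $(c,\vep)$.

{\bf Proof of Proposition \ref{propresp}:}
By \eqref{Phis}, \eqref{zf0}, \eqref{rem} and Proposition \ref{properr},
$$\Phi[\zeta^s](0)=-\ka\big(1+O(|c|)+\Ot(\ka^{\frac12})\big),\qquad\Phi[\zeta^f](0)=-1+O(|V|)+\Ot(\ka^{\frac12}).$$
Hence $(\zeta,W)=(\zeta^s,W^s)+B(\zeta^f,W^f)$ satisfies $\zeta'(0)=0$ for
$$B=-\frac{\Phi[\zeta^s](0)}{\Phi[\zeta^f](0)}=-\ka\big(1+O(|c|+|V|)+\Ot(\ka^{\frac12})\big).$$
From \eqref{zs0}, \eqref{zf0} and \eqref{rem},
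$$\eta=1-\frac\ka{\lambda c}+\Ot(\ka^{\frac12})+B\Big(\frac V{\lambda c}\big(1+O(|V|)\big)+\Ot(\ka^{-\frac12})\Big).$$
As $\ka/|c|\pl1$, this is \eqref{eta}. By \eqref{zfb} and \eqref{rem}, $\Pi$ differs from $\Pi[\zeta^s_{\rm app},0]$ by $\Ot(m\ka^{1/2})$. Now \eqref{Pia} follows from \eqref{Pis} and $m\pl|1-c|^2$.\qed

\section{Construction of unstable modes}

Given $0<\delta_*\le\tau$, we link $k$ to $R$, and define a reference frequency $\rho_*$, by
\begin{equation}\label{link}
R=\frac1{k\ka^3\tau^2\delta_*},\qquad\rho_*=\ka\delta_*,\qquad\text{so that}\quad\vep=\ka^3\tau^2\frac{\delta_*}\delta .
\end{equation}
The theorems follow from the next two propositions. Their constants, and the required smallness of $\ka$, do not depend on the wall.

\begin{proposition}\label{propstiff}
If the wall is rigid or $N(\rho_*)\ge\tau^6\delta_*^2$, then there is a mode with $\re s\gtrsim\tau^{11}k\rho_*$.
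\end{proposition}

\begin{proposition}\label{propsoft}
If $\delta_*=\tau m^{1/2}$ and $N(\rho_*)<\tau^6\delta_*^2$, then there is a mode with $\re s\gtrsim\tau k\rho_*$.
\end{proposition}

\subsection{Stiff walls}
{\bf Proof of Proposition \ref{propstiff}:}
Consider the rectangle
$$w=\rho_*e^{i\varphi},\qquad\delta=\lambda r\delta_*,\qquad(\varphi,r)\in[\tau^{11},\tfrac\pi2]\times[\tau^9,4].$$
On it $\delta<1$, and with $c=w/\delta$ we have
$$\frac\ka{\lambda c}=re^{-i\varphi},\qquad\vep=\frac{\ka^3\tau^2}{\lambda r},\qquad V=\lambda^2r\tau\,e^{i(\frac\pi4-\frac{3\varphi}2)}.$$
So \eqref{adm} and (I) hold. Since $|c|\pl\ka$, Proposition \ref{propresp} gives $\Pi=1+\Ot(\ka^{1/2})$ and
$$T:=1-\frac\eta\Pi=re^{-i\varphi}(1+V+E),\qquad|E|\lesssim\tau|V|.$$
Equation \eqref{disp} is equivalent to the vanishing of
$$D=\frac{\delta^2}{N(\sigma)}+T-1 .$$
By Proposition \ref{propN}, the first term is either zero or satisfies
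\begin{equation}\label{cone}
0\le\arg\frac{\delta^2}{N(\sigma)}\le\pi-2\varphi,\qquad\Big|\frac{\delta^2}{N(\sigma)}\Big|\le\frac{\lambda^2r^2}{\tau^6\sin\varphi}.
\end{equation}
Write $T=|T|e^{-i\varphi'}$ with $\varphi'=\varphi-\arg(1+V+E)=\varphi+O(\tau)$. If $\varphi\le\frac\pi{12}$, then $\arg V\in[\frac\pi8,\frac\pi4]$, and hence $\varphi-\varphi'\gtrsim|V|\gtrsim\tau^{10}$. In particular $\varphi'\le\frac54\varphi$ on the whole rectangle. We now examine its four sides.
\begin{itemize}
\item On $\varphi=\tau^{11}$ we have $\varphi'<0$, so $\im T>0$. By \eqref{cone}, $\im D>0$.
\item On $\varphi=\frac\pi2$ the number $\delta^2/N$ is real, so $\im D=\im T<0$.
\item On $r=\tau^9$, \eqref{cone} gives $D=-1+O(\tau)$, so $\re D<0$.
\item On $r=4$, suppose that $D$ is real. Then $\varphi<\frac\pi2$. Also $\im T\le0$ by \eqref{cone}, so $0\le\varphi'\le\frac54\varphi$. Since $\im(e^{2i\varphi}\delta^2/N)\ge0$ and the sine is concave on $[0,\pi]$,
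$$(D+1)\sin2\varphi\ge|T|\sin(2\varphi-\varphi')\ge\tfrac38|T|\sin2\varphi .$$
As $|T|=4+O(\tau)$, we obtain $D>0$. Thus $D\notin(-\infty,0]$ on this side.
\end{itemize}
By Lemma \ref{lemtop}, $D$ has a zero. The corresponding solution is nonzero because $\Pi\ne0$, and $\re s=k\rho_*\sin\varphi\gtrsim\tau^{11}k\rho_*$.\qed

\subsection{Soft walls}
{\bf Proof of Proposition \ref{propsoft}:}

\emph{Step 1. Choice of the frequency band.} The hypothesis gives $n(\rho_*)\le2\tau^3\delta_*$. Define $\rho^*>\rho_*$ by $\rho^*+n(\rho^*)=\tau$. From $n(\rho)\ge m^{1/2}\rho$ we obtain $n(\rho^*)\ge\delta_*/2$. Moreover $\rho^*/\rho_*\le\ka^{-2}$.

Let $L=10^{2/\gamma}$, and let $J$ be the largest integer with $\rho^*L^{-J}\ge\rho_*$. Then $10^J\le\tau^{-1}$. Suppose that $n$ drops by a factor less than $10$ at each step of the sequence $\rho^*,\rho^*L^{-1},\dots,\rho^*L^{-J}$. Since $n(\rho)/\rho$ is nonincreasing, this would give
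$$n(\rho_*)\ge L^{-1}n(\rho^*L^{-J})\ge\frac{\tau\delta_*}{2L},$$
which is a contradiction. The first step with a drop by a factor at least $10$ provides $\rho_*\le\rho_0<\rho_1=L\rho_0\le\rho^*$ such that $n(\rho_1)\ge10n(\rho_0)$ and $n(\rho_1)\ge\tau\delta_*/2$. By monotonicity, every $\rho\in[\rho_0,\rho_1]$ satisfies
\begin{equation}\label{band}
n(\rho)\sim n(\rho_0)\sim n(\rho_1)\gtrsim\tau\delta_*,\qquad\frac{n(\rho)}\rho\le\frac{2\tau^3}\ka,\qquad\rho+n(\rho)\le\tau .
\end{equation}
Set
$$\omega=\min\Big\{1,\frac{n(\rho_0)}{\rho_0}\Big\}\ge m^{\frac12},\qquad\varphi_0=\tau\omega,\qquad\mu=\tau\varphi_0^{\frac12},$$
and fix the number $\rho\in[\rho_0,\rho_1]$ given by Proposition \ref{proplag}.

\emph{Step 2. Choice of the rectangle.} Let $w=\rho e^{i\varphi}$ with $\varphi_0\le\varphi\le\pi-\varphi_0$, and write $n$ for $n(-iw)$. By \eqref{nsec},
\begin{equation}\label{nb}
\varphi_0^{\frac12}n(\rho)\lesssim|n|\lesssim\varphi_0^{-\frac12}n(\rho).
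\end{equation}
Define $H(\varphi)=\im(w+n)/|n|$. At $\varphi=\varphi_0$ we have $-\im n\gtrsim n(\rho)$, whereas $\im w\lesssim\tau n(\rho)$. Hence $-H(\varphi_0)\gtrsim\varphi_0^{1/2}$, and so $H(\varphi_0)\le-\mu$. We next find $\varphi_1$ with $H(\varphi_1)\ge\mu$.

If $n(\rho)\le\rho/\mu$, take $\varphi_1=\frac\pi2$, where $H=\rho/n(\rho)$. On $[\varphi_0,\varphi_1]$, both $w$ and $n$ lie in the closed right half plane. By \eqref{nsec} the angle between them is at most $\frac\pi2$, so $|w+n|\ge(\rho+|n|)/\sqrt2$.

If $n(\rho)>\rho/\mu$, then $\omega=1$ and $\mu=\tau^{3/2}$, so \eqref{nb} gives $\rho\lesssim\tau|n|$ on the whole arc. Take $\varphi_1=\pi-\varphi_0$. There $n$ is the conjugate of its value at $\varphi_0$, and hence $H(\varphi_1)\ge\mu$.

In both cases there is an interval $[\varphi_-,\varphi_+]\subset[\varphi_0,\varphi_1]$ on which $|H|\le\mu$, with $H(\varphi_\pm)=\pm\mu$. On this interval $w+n$ is almost real, and the preceding observations, together with $\re n>0$, give $\re(w+n)\ge\frac12(\rho+|n|)$. Put
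$$\delta=\re(w+n)+t\mu|n|,\qquad(\varphi,t)\in[\varphi_-,\varphi_+]\times[-1,1].$$
Then
\begin{equation}\label{del}
\tfrac13(\rho+|n|)\le\delta\le2(\rho+|n|),\qquad|\delta-w|\le2|n| .
\end{equation}

\emph{Step 3. Admissibility.} If $\omega=1$, then $\varphi_0=\tau$ in \eqref{nb}. If $\omega<1$, then $n(\rho)\le\omega\rho$ and $|n|\lesssim(\omega/\tau)^{1/2}\rho$. In both cases \eqref{band} and \eqref{del} yield
$$\tau^{\frac32}\delta_*\lesssim\tau^{\frac12}n(\rho)\lesssim\delta\lesssim\tau^{-\frac12}\max\{\rho,n(\rho)\}\le\tau^{\frac12}.$$
Thus $\delta<1$, and $c=w/\delta$ satisfies
\begin{equation}\label{cb}
3\ge|c|\gtrsim\tau^{\frac12}\min\{1,\rho/n(\rho)\}\gtrsim\tau^{-\frac52}\ka .
\end{equation}
By \eqref{link}, $\vep\lesssim\tau^{1/2}\ka^3$, and hence $|V|\lesssim\tau^4$. This proves \eqref{adm}.

If $\omega\ge\tau$, then $b=|c|\sin\varphi\gtrsim\tau^2|c|$, and (I) holds. If $\omega<\tau$, then the flow is (B), because $\omega\ge m^{1/2}$. In this case $\omega\gtrsim k^{1/2}$, $|c|\gtrsim\tau^{1/2}$, and
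$$b\gtrsim\tau^{\frac32}k^{\frac12},\qquad\frac{|1-c|}b=\frac{|\delta-w|}{\im w}\lesssim\frac{(\omega/\tau)^{1/2}}{\tau\omega}\lesssim\tau^{-\frac32}k^{-\frac14}.$$
So (II) holds.

\emph{Step 4. Solution of \eqref{disp}.} By \eqref{eta} and \eqref{cb}, $1/\eta=1+e_1$ with $e_1=O(\ka/|c|)+\Ot(\ka^{1/2})$. Since $m\pl|1-c|^2$, we have $e_1mc^2(1-c)^{-2}=\Ot(\ka^{1/2})$. Therefore \eqref{Pia} gives
$$\frac{\delta^2\Pi}\eta=mw^2+(\delta-w)^2(1+e),\qquad e=O(\ka/|c|)+\Ot(\ka^{\frac12}),$$
where $e$ is continuous on the rectangle. If $\omega=1$, then $|e|\lesssim\tau^{5/2}$ and $\mu=\tau^{3/2}$. If $\omega<1$, then $|c|\gtrsim\tau^{1/2}$, so $|e|\pl\ka^{1/2}$, while $\mu\gtrsim\tau^{3/2}\ka^{1/4}$. In both cases $|e|\le\mu/2$.

Because $w^2=-\sigma^2$, equation \eqref{disp} reads $n^2=(\delta-w)^2(1+e)$. It holds at any zero of
$$D=n(1+e)^{-\frac12}+w-\delta .$$
By the definition of $\delta$,
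$$\big|D-|n|\big(iH(\varphi)-t\mu\big)\big|\le|e||n|\le\tfrac12\mu|n| .$$
Thus $\pm\im D>0$ on $\varphi=\varphi_\pm$, $\re D<0$ on $t=1$, and $\re D>0$ on $t=-1$. By Lemma \ref{lemtop}, $D$ has a zero. The corresponding solution is nonzero because $\eta\ne0$. Finally, by \eqref{band},
$$\re s=k\rho\sin\varphi\gtrsim\tau k\min\{\rho_0,n(\rho_0)\}\gtrsim\tau k\rho_* .$$
This completes the proof.\qed

\medskip
{\bf Proof of Theorems \ref{thmB} and \ref{thmP}:}
Take $\delta_*=\tau m^{1/2}$. Then \eqref{link} states that $R$ is a fixed multiple of $k^{-9/2-3\gamma}$ in case (B), and of $k^{-7-6\gamma}$ in case (P). For every large $R$ this determines a small $k$, independently of the wall. Each passive wall satisfies the hypothesis of Proposition \ref{propstiff} or that of Proposition \ref{propsoft}. Hence there is a mode with
$$\re s\gtrsim\tau^{12}k\ka m^{\frac12}\sim\begin{cases}k^{\frac52+12\gamma}&\text{in case (B)},\\ k^{3+24\gamma}&\text{in case (P)}.\end{cases}$$
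Choosing $\gamma$ small in terms of $\iota$, and then $R_0$ large, gives the stated bounds on $\re s$ and $k$.

For the last statement of Theorem \ref{thmB}, take $\delta_*=\tau$, so that $R=k^{-4-3\gamma}$. Then $N(\rho_*)\ge c_0\ge\tau^6\delta_*^2$ for large $R$. Proposition \ref{propstiff} gives $\re s\gtrsim k^{2+12\gamma}$, which is at least $R^{-1/2-\iota}$ for small $\gamma$ and large $R$.\qed

\section{Appendix}

\subsection{Positive real functions}
Let $F$ be holomorphic in $\{\re\sigma>0\}$, real on $(0,\infty)$, and such that $\re F\ge0$. By the theorem of Herglotz, in the form due to Cauer (see \cite[Chapter 10]{Z}), there are $a_0\ge0$ and a nonnegative measure $P$ on $[0,\infty)$ with $\int(1+t^2)^{-1}\dd P<\infty$ such that
\begin{equation}\label{rep}
F(\sigma)=a_0\sigma+\int_{[0,\infty)}\frac\sigma{\sigma^2+t^2}\dd P(t).
\end{equation}
In Section 2 this is applied to $F=N/\sigma$.

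\subsection{Zeros on a rectangle}
\begin{lemma}\label{lemtop}
Let $D$ be a continuous complex function on a closed rectangle. Suppose that $\im D>0$ on one side and $\im D<0$ on the opposite side. Suppose also that $\re D<0$ on a third side and $D\notin(-\infty,0]$ on the fourth. Then $D$ has a zero.
\end{lemma}
\begin{proof}
The principal argument of $D$ is continuous along the path formed by the first, fourth and second sides. It starts at some $A_1\in(\frac\pi2,\pi)$ and ends at some $A_2\in(-\pi,-\frac\pi2)$. Along the third side $D$ stays in the left half plane, so the argument continues from $A_2$ to $A_1-2\pi$. The winding number of $D$ along the boundary is therefore nonzero.
\end{proof}

\end{document}
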